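# END OF THE CHIRAL INSTABILITY FOR ARBITRARY INITIAL STATES IN THE MEAN FIELD APPROXIMATION

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We consider the $O(4)$ linear sigma model in the mean field approximation, with boost invariant expansion, explicit symmetry breaking and a transverse momentum cutoff. Simulations of selected initial states have indicated that the instabilities which could produce a disoriented chiral condensate are short lived, and absent for thermal states. We prove that, at any coupling, every ultraviolet regular Gaussian state of arbitrarily large energy relaxes to the true vacuum. Its energy density is at most $C\tau_0/\tau$, where $\tau_0$ is the initial proper time and $C$ depends on the state only through its initial energy density. This rate is optimal.

All instabilities therefore end by a fixed multiple of $\tau_0$, the number of pions per unit rapidity stays bounded, and the energy per unit rapidity reaches a plateau. We also prove that a thermal state of any temperature never becomes unstable if the expansion is slow enough. The main tool is a quantum null energy inequality.

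---

## 1. Model and Approximations

A disoriented chiral condensate (DCC) is a region in which the chiral order parameter points away from its vacuum direction. Such regions can grow in a high energy collision if the effective pion mass squared $\chi$ turns negative, as it does after a quench [1]. One would like to know when the expansion itself produces this instability, how long it can last, and how many pions it can yield.

Kluger [2] and Cooper, Kluger, Mottola and Paz [3] studied these questions by integrating the large $N$ equations numerically. Their thermal state remained stable, while states with a kick in $\dot\sigma$ were unstable for a few fm/c. Later simulations covered other expansion scenarios and random initial data [4,5]; see the review [6]. Analytic work includes asymptotic solutions constructed at large proper time [7] and relaxation laws without expansion [8]. To our knowledge, no earlier result controls the expanding system for general initial data. That is our aim here.

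We use units $m_\pi=1$, so that the symmetry breaking field is $H=f_\pi>0$. Let $\Phi(\tau)=(\sigma,\vec\pi)$ be the mean field and $\hat e$ the unit vector in the $\sigma$ direction. Modes are labelled by $k=(k_\eta,k_\perp)$, and $p=k_\eta/\tau$. The equations of [2] are

$$\ddot\Phi+\dot\Phi/\tau+\chi\Phi=H\hat e,\tag{1}$$

$$\ddot f_k+\Big(p^2+k_\perp^2+\chi+\frac1{4\tau^2}\Big)f_k=0,\qquad \operatorname{Im}(\dot f_k\bar f_k)=-\tfrac12,\tag{2}$$

$$\chi-1=\lambda\Big[\Phi^2-f_\pi^2+\int_k\Big(2\nu_k|f_k|^2-\frac1{2\omega}\Big)\Big],\qquad \omega^2=p^2+k_\perp^2+1.\tag{3}$$

The bare parameter $v^2$ has been eliminated with the vacuum gap equation, and $\lambda>0$. The constants $\nu_k\ge\frac12$ describe the mixedness of the state. Every homogeneous Gaussian state can be written in this way: the symmetrized covariance matrix of a mode, averaged over the $N$ species, has determinant $\nu_k^2\ge\frac14$, and a Bogolyubov transformation absorbs the pair correlations into $f_k$.

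The Landau pole makes a cutoff necessary. Ref. [3] uses a sphere in physical momentum. We cut off only the transverse momentum, which preserves invariance under longitudinal boosts:

$$\int_k\equiv N\int_{|k_\perp|\le\Lambda}\frac{d^2k_\perp}{(2\pi)^3}\int_{-\infty}^{\infty}dp .$$

Thus $\int_k\omega^{-a}<\infty$ for $a>1$. Dots are taken at fixed $k_\eta$, so $\frac d{d\tau}\int_kA=\int_k(\dot A-A/\tau)$. The physical case is $N=4$.

To count particles, choose a reference mass squared $s(\tau)>0$ and put

$$\Omega^2=p^2+k_\perp^2+s,\qquad \theta=p^2/\Omega^2,\qquad F=\dot f+\frac{\dot\Omega}{2\Omega}f,\qquad w=\chi-s .$$

Define the particle number $n$, the pair amplitude $g=x+iy$, and $z=n+x$ by

$$n+\tfrac12=\nu\Big(\Omega|f|^2+\frac{|F|^2}\Omega\Big),\quad x=\nu\Big(\Omega|f|^2-\frac{|F|^2}\Omega\Big),\quad y=2\nu\operatorname{Re}(F\bar f).$$

Then

$$2\nu|f|^2=(z+\tfrac12)/\Omega,\qquad (n+\tfrac12)^2-|g|^2=\nu^2.\tag{4}$$

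In particular $|g|^2\le n(n+1)$ and $z\ge-\min(\frac12,\sqrt n)$. Eq. (2) becomes

$$\dot n=-\frac{uy}\Omega,\qquad \dot g=-2i\Omega g-\frac{iu}\Omega\big(g+n+\tfrac12\big),\qquad \dot z=2\Omega y,\tag{5}$$

where

$$u=w+q,\qquad q=\frac1{4\tau^2}+\Big(\frac{\dot\Omega}{2\Omega}\Big)^2-\frac d{d\tau}\frac{\dot\Omega}{2\Omega}.$$

For constant $s$ one finds $\dot\Omega/\Omega=-\theta/\tau$ and $q=(1-\theta)(1-5\theta)/4\tau^2=O(\tau^{-2}\Omega^{-2})$.

Unless stated otherwise we take $s=1$, so that $\Omega=\omega$. With $\delta\Phi=\Phi-f_\pi\hat e$ and $Q=\int_kz/\omega$, Eq. (3) reads $w/\lambda=\Phi^2-f_\pi^2+Q$. We measure the distance from the vacuum by

$$e=\tfrac12\big(\dot\Phi^2+\delta\Phi^2\big)+\frac{w^2}{4\lambda}+\int_k\omega n .\tag{6}$$

This is the energy density above the vacuum, up to terms $O((e+\sqrt e)/\tau+\tau^{-2})$ that come from the shift in $F$.

We call initial data *admissible* if $\int_k\omega^2n<\infty$ at $\tau_0$. This condition serves only to ensure regularity, and the constants in our theorems do not depend on the value of the integral. We fix any $\tau_{\min}>0$ and assume $\tau_0\ge\tau_{\min}$. Constants $C$ may depend on $N,\lambda,\Lambda,f_\pi$ and $\tau_{\min}$.

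## 2. Results

**Theorem 1 (arbitrary states).** *For every $E$ there is a constant $C_E$ with the following property. All admissible data with $e(\tau_0)\le E$ have a unique global solution, and*

$$e(\tau)\le C_E\,\tau_0/\tau\qquad\text{for all }\tau\ge\tau_0 .\tag{7}$$

*Moreover, $\tau e(\tau)$ has a finite limit as $\tau\to\infty$.*

Since every term of (6) is nonnegative, this has the following consequences.

* We have $\chi\ge\frac12$ for all $\tau\ge r_*\tau_0$, where $r_*=\max(1,16\lambda C_E)$. No instability survives or returns after that time. Signals obey $|d\eta|\le d\tau/\tau$, so the unstable period extends the range of correlations by at most $2\ln r_*$ units of rapidity.
* The multiplicity $dN/d\eta\,d^2x_\perp=\tau\int_kn$ never exceeds $C_E\tau_0$.
* The disorientation $|\delta\Phi|$ is $O(\sqrt{\tau_0/\tau})$. By (8) below, so is the deviation of the equal time correlator from its vacuum form, uniformly in the separation.

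The exponent in (7) cannot be improved. By (4), $\tau e\ge\tau\int_k(\nu_k-\frac12)$, and the right side is a positive constant for every mixed state.

Next let $n_B(\Omega)=(\exp(\Omega/T)-1)^{-1}$. The *thermal data* at temperature $T$ are

$$\Phi=\frac{H\hat e}{\chi_0},\qquad \nu=\tfrac12+n_B(\Omega_0),\qquad f=(2\Omega_0)^{-1/2},\qquad \dot f=\Big(-i\Omega_0+\frac{p^2}{2\tau_0\Omega_0^2}\Big)f .$$

Here $\Omega_0^2=p^2+k_\perp^2+\chi_0$, and $\chi_0$ is the positive solution of (3). We allow a kick $\dot\Phi(\tau_0)$.

**Theorem 2 (thermal states).** *For every $T>0$ there is $c(T)>0$ such that thermal data with $|\dot\Phi(\tau_0)|+1/\tau_0\le c(T)$ satisfy $\chi(\tau)\ge\frac12$ for all $\tau\ge\tau_0$. As $|\dot\Phi(\tau_0)|+1/\tau_0\to0$, the difference $\chi(\tau)-\mu(\tau/\tau_0)$ tends to zero uniformly in $\tau$, where $\mu$ is the adiabatic mass defined by (20).*

Both theorems use $H>0$ and the transverse form of the cutoff. One step of the proof uses compactness, so $C_E$ and $c(T)$ are not explicit. In particular, we do not decide whether $\tau_0=1$ fm/c is slow enough for Theorem 2.

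The proof of Theorem 1 has three parts. A null energy inequality shows that quantum fluctuations cannot make the expansion heat the system (Secs. 2.2 and 2.3). The system then cannot stay away from the vacuum (Sec. 2.4). Near the vacuum, the averaged longitudinal pressure is nonnegative to leading order, which gives the rate (Sec. 2.5).

### 2.1. Existence and energy balance

By (4), (6) and the Cauchy–Schwarz inequality,

$$|w|\le2\sqrt{\lambda e},\qquad \int_k\frac{|z|+|g|}\omega\le C(e+\sqrt e),\qquad \tau\Big|\int_kqy\Big|\le\frac{C(e+\sqrt e)}\tau .\tag{8}$$

Consider (5) on a finite interval with a given continuous $w$, and write $n_0=n(\tau_0)$. In this paragraph and the next, constants depend on the interval and on $\sup|w|$. Since $|\partial_\tau\operatorname{arsinh}\sqrt n|\le|u|/2\omega$, we have $n\le C(n_0+\omega^{-2})$. The system (5) is linear in $(n+\frac12,g)$, so two choices $w_1,w_2$ give

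$$|Q_1(\tau)-Q_2(\tau)|\le C\int_k\frac{1+n_0}{\omega^2}\,\int_{\tau_0}^\tau|w_1-w_2|\,d\tau' .$$

Picard iteration of (1) and (3) therefore gives a unique local solution. It continues as long as $w$ stays bounded.

Put $\varrho=n_0+\sqrt{n_0}+1/\omega$. Then $z/\omega=O(\varrho/\omega)$, and its time derivative is $O(\varrho)$. Since $\int_k\varrho\,\omega^{-1/2}<\infty$, both $Q$ and $w$ are Hölder continuous of order $\frac12$. In Duhamel's formula for $g$, the oscillatory integral of the source $u/2\omega$ is then $O(\omega^{-3/2})$. Hence $|g|\le C(n_0+\sqrt{n_0}+\omega^{-3/2})$, which is integrable by admissibility. It follows that $w$ and $e$ are $C^1$ and that we may differentiate under the integrals.

From (1) and (5),

$$\tfrac12\tfrac d{d\tau}(\dot\Phi^2+\delta\Phi^2)=-\dot\Phi^2/\tau-w\,\Phi\cdot\dot\Phi,$$

$$\frac d{d\tau}\frac{w^2}{4\lambda}=w\,\Phi\cdot\dot\Phi+w\int_k\Big[y-\frac{(1-\theta)z}{2\tau\omega}\Big],\qquad \frac d{d\tau}\int_k\omega n=-\int_k\Big[\frac{(1+\theta)\omega n}\tau+uy\Big].$$

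Adding these gives

$$\tau\dot e=-\dot\Phi^2-\mathcal D-\tau\int_kqy,\qquad \mathcal D=\int_k\Big[(1+\theta)\Omega n+\frac{(1-\theta)wz}{2\Omega}\Big].\tag{9}$$

The quantity $\mathcal D$ has no definite sign, and this is the main difficulty. A crude bound is available. If $w\ge0$, then $z\ge-\frac12$ gives $-\mathcal D\le Cw$. If $w<0$, then $Q\le f_\pi^2$. The negative part of $z$ contributes at most $C\sqrt e$ to $Q$, so the positive part contributes at most $C(1+\sqrt e)$. In both cases

$$\tau\dot e+\dot\Phi^2\le C(1+e).\tag{10}$$

This proves global existence.

### 2.2. A null energy inequality

Lower bounds on the smeared null energy of a two dimensional free field are well known [9–11]. Fliss and Freivogel [12] extended them to higher dimensions with a transverse cutoff, and observed that relevant interactions should leave them unchanged. We need a version for a mass that depends on time and may be tachyonic. The proof combines frequency splitting, in the spirit of [11], with causality.

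**Lemma 1.** *Let $M(t)$ be real and $C^1$. For each $k\in\mathbb R$ let $\phi_k''+(k^2+M)\phi_k=0$, with $\operatorname{Im}(\phi_k'\bar\phi_k)=-\frac12$. Then for real $\gamma\in C_c^\infty$,*

$$\liminf_{K\to\infty}\int_{-K}^K\!dk\int dt\,\gamma^2\big(|\phi_k'|^2+k^2|\phi_k|^2-|k|\big)\ \ge\ \int dt\,\Big(\tfrac12M\gamma^2-\tfrac14\gamma'^2\Big).$$

*Proof.* Put $U=\gamma e^{ikt}(\phi'+ik\phi)$ and $V=\gamma e^{ikt}(\bar\phi'+ik\bar\phi)$. Let $J$ multiply $e^{-i\xi t}$ by $\operatorname{sgn}\xi$, so that $JU(t')=\frac i\pi\,\mathrm{PV}\!\int U(t)\,dt/(t-t')$. Since $\|J\|=1$,

$$\int\gamma^2(|\phi'|^2+k^2|\phi|^2)=\tfrac12(\|U\|^2+\|V\|^2)\ge\tfrac12\big(\langle U,JU\rangle-\langle V,JV\rangle\big).$$

Let $\Sigma_K[M]$ be the integral of the right side over $|k|\le K$.

This quantity does not depend on the choice of the $\phi_k$. Indeed, $\phi(t)\bar\phi(t')-\bar\phi(t)\phi(t')=-i\Delta_k(t,t')$, where $\Delta_k$ is the solution with $\Delta_k=0$ and $\partial_t\Delta_k=1$ at $t=t'$. Set

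$$h=t-t',\qquad C_k=e^{ikh}(\partial_t+ik)(\partial_{t'}-ik)\Delta_k .$$

Using $C_k(t',t)=-C_{-k}(t,t')$, we obtain

$$\Sigma_K[M]=\frac1\pi\iint_{t>t'}dt\,dt'\,\frac{\gamma(t)\gamma(t')}h\int_{-K}^KC_k\,dk .$$

For $M=0$ we may evaluate $\Sigma_K$ with $\phi_k=e^{-i|k|t}/\sqrt{2|k|}$. With $\|\gamma\|^2=\int|\hat\gamma|^2d\xi/2\pi$, this gives

$$\Sigma_K[0]=\int_{-K}^K\!dk\,|k|\Big(\|\gamma\|^2-2\int_{\xi>2|k|}|\hat\gamma|^2\frac{d\xi}{2\pi}\Big)\ge K^2\|\gamma\|^2-\tfrac14\|\gamma'\|^2 .$$

For general $M$, write $C_k=-\partial_t\psi$ with $\psi=-e^{ikh}(\partial_{t'}-ik)\Delta_k$. As a function of $t$, it solves $\psi''-2ik\psi'+M\psi=0$ with $\psi(t')=1$ and $\psi'(t')=2ik$. Thus

$$\psi(t)=e^{2ikh}-\int_{t'}^t\frac{e^{2ik(t-r)}-1}{2ik}M\psi\,dr,\qquad C_k=-2ike^{2ikh}+\int_{t'}^te^{2ik(t-r)}M\psi\,dr .$$

On the semicircle $|k|=K$, $\operatorname{Im}k\ge0$, the first equation gives $\psi=e^{2ikh}+O(h/K)$. Hence

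$$C_k=-2ike^{2ikh}+e^{2ikh}\int_{t'}^tM\,dr+\rho_k,\qquad |\rho_k|\le\frac{Ch}K\min\Big(1,\frac1{\operatorname{Im}k}\Big).$$

The remainder $\rho_k$ is entire in $k$. Deforming $[-K,K]$ to the semicircle shows that its integral is $O(h\ln K/K)$. Therefore

$$\Sigma_K[M]-\Sigma_K[0]=\frac1\pi\int_0^\infty\beta(h)\frac{\sin2Kh}h\,dh+o(1),\qquad \beta(h)=\int dt'\,\frac{\gamma(t'+h)\gamma(t')}h\int_{t'}^{t'+h}\!M\,dr .$$

The function $\beta$ is Lipschitz and compactly supported. By Dirichlet's theorem the limit is $\frac12\beta(0)=\frac12\int M\gamma^2$. ∎

### 2.3. The expansion cools every state

In the conformal time $t=\ln\tau$, the functions $\phi=f/\sqrt\tau$ satisfy the hypotheses of Lemma 1, with $k=k_\eta$ and $M=\tau^2(k_\perp^2+\chi)$. Define

$$\mathcal T=\frac N{\tau^2}\int\frac{d^2k_\perp}{(2\pi)^3}\Big\{\lim_{K\to\infty}\int_{-K}^K\!dk_\eta\,\big[2\nu(|\partial_t\phi|^2+k_\eta^2|\phi|^2)-|k_\eta|\big]-\frac M2\Big\}.$$

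Since $2\nu\ge1$, Lemma 1 with $\gamma=\zeta(\tau)/\tau$ gives, for every real test function $\zeta$,

$$\int\zeta^2\,\mathcal T\,\frac{d\tau}\tau\ge-\frac{N\Lambda^2}{32\pi^2}\int\Big(\dot\zeta-\frac\zeta\tau\Big)^2\frac{d\tau}\tau .\tag{11}$$

We now relate $\mathcal T$ to $\mathcal D$, for any constant reference mass $s$. We have $\partial_t\phi=\sqrt\tau\,[F-(1-\theta)f/2\tau]$. The square bracket in $\mathcal T$, divided by $\tau$, therefore equals

$$(1+\theta)\Omega(n+\tfrac12)-|p|-(1-\theta)\Omega x-\frac{(1-\theta)y}\tau+\frac{(1-\theta)^2(z+\frac12)}{4\tau^2\Omega}.$$

Insert $-\Omega x=\frac12\dot y+u(z+\frac12)/2\Omega$ from (5), and use

$$\int dp\,\big[\tfrac12(1+\theta)\Omega-|p|\big]=\tfrac12(k_\perp^2+s),\qquad \int dp\,\frac{(1-\theta)w}{4\Omega}=\frac w2 .$$

These two terms cancel $M/2\tau^2$ exactly. We are left with

$$\mathcal T=\mathcal D+\dot Y+\mathcal R,\qquad Y=\tfrac12\int_k(1-\theta)y,\qquad |Y|+\tau|\mathcal R|\le C\Big(1+\int_k\Omega n\Big).\tag{12}$$

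The constant is uniform for $s$ in compact subsets of $(0,\infty)$.

Return to $s=1$. Let $\tau_0\le\tau_1<\tau_2$ and $\bar e=1+\sup_{[\tau_1,\tau_2]}e$. Choose $\zeta$ supported in $[\tau_1,\tau_2]$ and equal to one except on two ramps of unit length. Multiply (9) by $\zeta^2/\tau$ and integrate. Using (8), (11) and (12), and integrating $\dot Y$ by parts, we find

$$\int\zeta^2(\dot e+\dot\Phi^2/\tau)\,d\tau\le C\bar e/\tau_1 .$$

By (10), the same bound holds with $1-\zeta^2$ in place of $\zeta^2$ on $[\tau_1,\tau_2]$. If $\tau_2-\tau_1<2$, we use (10) alone. Hence

$$e(\tau_2)+\int_{\tau_1}^{\tau_2}\dot\Phi^2\frac{d\tau}\tau\le e(\tau_1)+\frac{C\bar e}{\tau_1}.$$

For $\tau_1\ge2C$ this implies $\bar e\le2(1+e(\tau_1))$. Any earlier interval is covered by (10) and Gronwall's inequality. We conclude that

$$\sup_{\tau\ge\tau_0}e+\int_{\tau_0}^\infty\dot\Phi^2\frac{d\tau}\tau\le E_1\equiv C(1+E).\tag{13}$$

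From here on, constants may also depend on $E$.

### 2.4. Approach to the vacuum

**Lemma 2.** *Given $\varepsilon>0$, there are $L,\delta_0,a_*>0$, depending only on $\varepsilon$ and $E_1$, with the following property. Let $I=[a,a+L]$ with $a\ge a_*$. If $\varepsilon\le e\le E_1$ on $I$ and $\int_I\dot\Phi^2d\tau\le\delta_0$, then $\int_I\mathcal D\,d\tau\ge1$.*

*Proof.* Fix $L$, to be chosen large. The constants $c_1$ and $C$ below do not depend on it. If no $\delta_0,a_*$ exist, there is a sequence of solutions and intervals with $a\to\infty$, $\int_I\dot\Phi^2\to0$ and $\int_I\mathcal D<1$.

The functions $\Phi$ and $\chi$ are uniformly bounded and equicontinuous on $I$. For $\Phi$ this follows from (6). For $Q$, the modes with $|k_\eta|>Ra$ contribute $O(1/R)$, and the sum over the other modes has a derivative bounded in terms of $R$ and $E_1$.

After translating $I$ and passing to a subsequence, $\Phi$ converges uniformly to a constant $\Phi_\infty$, and $\chi$ converges uniformly to a function $\chi_\infty$. The distributional limit of (1) is $\chi_\infty\Phi_\infty=H\hat e$. Since $H>0$, the function $\chi_\infty$ is a constant $s$, with

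$$\Phi_\infty=H\hat e/s,\qquad 0<c_1\le|s|\le C .$$

*The case $s<0$.* Consider the modes with $p^2+k_\perp^2\le c_1/2$ at time $a$. Let $S$ be the transfer matrix of $(\sqrt\omega f,F/\sqrt\omega)$ across $I$. It converges uniformly to a matrix with an eigenvalue at least $\exp(L\sqrt{c_1/2})$. The covariance matrix $\Gamma$ of these variables at time $a$ has trace $2n(a)+1$ and determinant at least $\frac14$. Therefore

$$2n(a)+2n(a+L)+2=\operatorname{tr}\Gamma(1+S^TS)\ge2\sqrt{\det\Gamma\,\det(1+S^TS)}\ge\|S\| .$$

Integrating over these modes contradicts $e\le E_1$ if $L$ is large.

*The case $s>0$.* Let a star denote quantities defined with the reference mass $s$, and put $\mathcal E=\int_k\Omega n^*$. The change of reference is a Bogolyubov transformation whose mixing coefficient is $O(|s-1|/\omega^2)$. Hence

$$n^*\le C(n+\omega^{-4}),\qquad n\le C\big(n^*+(s-1)^2\omega^{-4}\big).\tag{14}$$

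In particular $\mathcal E\le C$. The quantity $\mathcal T$ does not depend on the reference, and $w^*=\chi-s\to0$. Applying (12) with both references gives

$$\int_I\mathcal D\ge\int_I\mathcal D^*-C-o(1)\ge\int_I\mathcal E-C-o(1).\tag{15}$$

At each time in $I$, the gap equation (3) gives

$$\mathcal G(s)\equiv\frac{s-1}\lambda-\frac{H^2}{s^2}+f_\pi^2-\int_k\Big(\frac1{2\Omega}-\frac1{2\omega}\Big)=O(\sqrt{\mathcal E})+o(1).$$

Now $\mathcal G(1)=0$ and $\mathcal G'\ge1/\lambda$ on $(0,\infty)$. Thus $|s-1|\le C\sqrt{\mathcal E}+o(1)$. Together with (14), this gives $e\le\frac12\dot\Phi^2+C\mathcal E+o(1)$.

Integration over $I$ yields $\varepsilon L\le C\int_I\mathcal E+o(1)$. For large $L$, (15) then contradicts $\int_I\mathcal D<1$. ∎

Put $a_0=\max(\tau_0,a_*,L,1/\varepsilon)$ and $a_j=a_0+jL$. Suppose that $e\ge\varepsilon$ on $[a_0,a_J]$. Call the interval $[a_j,a_{j+1}]$ quiet if $\int\dot\Phi^2\le\delta_0$ on it. By (13), the sum of $1/a_j$ over the other intervals is at most $2E_1/\delta_0$.

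Since $|\mathcal D|\le C$, Eq. (9) and Lemma 2 give

$$e(a_{j+1})-e(a_j)\le\frac{CL^2}{a_j^2}+\begin{cases}-1/a_j&\text{on a quiet interval},\\ CL/a_j&\text{otherwise}.\end{cases}$$

Summing and using $e\ge0$ bounds $\sum_{j<J}1/a_j$, and hence $a_J/a_0$, by a constant depending on $\varepsilon$. So for every $\varepsilon>0$ there is a time $\tau_1$ with

$$\tau_0\le\tau_1\le C_\varepsilon\tau_0,\qquad e(\tau_1)+1/\tau_1\le2\varepsilon .\tag{16}$$

### 2.5. The plateau

Put $X=\tau e+1$.

**Lemma 3.** *If $\epsilon=X(a)/a$ is small enough and $L=\epsilon^{-1/5}$, then*

$$X(a+L)\le X(a)\big(1+C\epsilon^{1/50}L/a\big).$$

*Proof.* Set $R=\epsilon^{-1/25}$, so that $L=R^5$ and $L/a\le L\epsilon$. By (8) and (9), $|\tau\dot e|\le C(e+1/\tau)$ while $e\le1$. On $I=[a,a+L]$ we therefore have $e\le2\epsilon$, $|w|\le C\sqrt\epsilon$ and $|q|\le C\epsilon^2$. Moreover,

$$\dot X=-P+O(\epsilon^{3/2}),\qquad P=\dot\Phi^2+\mathcal D-e .$$

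Here $P$ is the longitudinal pressure, up to total derivatives and small corrections. It suffices to show that $\int_IP\ge-C\epsilon LR^{-1/2}$.

*Step 1: removing the mean field.* Eq. (1) gives

$$\tfrac d{d\tau}(\delta\Phi\cdot\dot\Phi)=\dot\Phi^2-\delta\Phi^2-w\,\Phi\cdot\delta\Phi+O(\epsilon^2),$$

and (3) gives $2\Phi\cdot\delta\Phi=w/\lambda-Q+\delta\Phi^2$. Hence

$$P=\tfrac12\tfrac d{d\tau}(\delta\Phi\cdot\dot\Phi)+\int_k\Big[\theta\omega n+\frac{(1-2\theta)wz}{4\omega}\Big]+O(\epsilon^{3/2}).\tag{17}$$

The total derivative contributes $O(\epsilon)$ to $\int_IP$. From now on $p,\omega,\theta$ and the measure are frozen at $\tau=a$. This changes (17) by $O(L\epsilon^2)$.

*Step 2: truncation.* Choose an even cutoff $0\le\zeta(p)\le1$ that equals one for $2/R\le|p|\le R$, is supported in $1/R\le|p|\le2R$, and obeys $|\partial_p^j\zeta|\le C|p|^{-j}$ for $j\le2$. Put

$$A=\omega\,\partial_p(\zeta^2p/\omega^2).$$

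Since $(1-2\theta)/\omega=\omega\,\partial_p(p/\omega^2)$, the difference $(1-2\theta)/\omega-A$ is $O(1/\omega)$ and vanishes for $2/R\le|p|\le R$. By Cauchy–Schwarz, the integral in (17) is at least

$$\int_k\big[\zeta^2\theta\omega n+\tfrac14Awx\big]-C\epsilon R^{-1/2}.\tag{18}$$

*Step 3: linearization.* Individual modes may be highly occupied, so we compare in the norm $\|\cdot\|_1=\int_k|\cdot|$, restricted to $|p|\le2R$. Define $b$ by

$$\dot b=-2i\omega b-\frac{iw}{2\omega},\qquad b(a)=\frac{g(a)}{\sqrt{1+n(a)}} .$$

At time $a$ we have $|b|^2\le n$ and $|g-b|\le n$. On $I$ we have $\|g\|_1+\|n\|_1\le C\sqrt{R\epsilon}$. Freezing changes $\omega$ by $O(RL\epsilon)$ and $1/\omega$ by $O(L\epsilon)$. Thus (5) gives

$$\|(\partial_\tau+2i\omega)(g-b)\|_1\le C\big[(RL\epsilon+\sqrt\epsilon)\sqrt{R\epsilon}+RL\epsilon^{3/2}\big]\le CR\epsilon ,$$

and so $\|g-b\|_1\le CRL\epsilon$.

Since $\partial_\tau|b|^2=-w\operatorname{Im}b/\omega$, it follows that $\|\partial_\tau(n-|b|^2)\|_1\le CRL\epsilon^{3/2}$. Consequently

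$$\|\omega(|b|^2-n)_+\|_1\le CR^2L^2\epsilon^{3/2}=C\epsilon R^{-1/2}.$$

In particular $\|\omega|b|^2\|_1\le C\epsilon$. The expression (18) is therefore at least $\Pi-C\epsilon R^{-1/2}$, where

$$\Pi=\int_k\big[\zeta^2\theta\omega|b|^2+\tfrac14Aw\operatorname{Re}b\big].$$

*Step 4: a positive commutator.* We use a dilation argument of Mourre type [13]. For fixed $k_\perp$ and fixed sign of $p$, take $\omega$ as the integration variable. Put $\psi=\zeta\sqrt{|p|}/\omega$ and $B=\psi\omega b$, extended by zero to functions in $L^2(\mathbb R,d\omega)$. Then $\dot B=-2i\omega B-\frac i2w\psi$, and the corresponding contribution to $\Pi$ is

$$\|B\|^2+\tfrac12w\operatorname{Re}\langle B,\partial_\omega\psi\rangle .\tag{19}$$

Let $D=i\partial_\omega$ and $\alpha(\xi)=R^4\tanh(\xi/R^4)$. From $e^{2i\omega t}De^{-2i\omega t}=D+2t$ we get

$$\tfrac12\tfrac d{d\tau}\langle B,\alpha(D)B\rangle=\langle B,\alpha'(D)B\rangle+\tfrac12w\operatorname{Re}\langle B,-i\alpha(D)\psi\rangle .$$

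Now $\alpha'\le1$, $|\xi-\alpha(\xi)|\le\xi^2/R^4$ and $-iD\psi=\partial_\omega\psi$. Also $\|\partial_\omega^2\psi\|\le CR^3$, because $\partial_\omega=(\omega/p)\partial_p$ and $|p|\ge1/R$ on the support. Hence (19) is at least

$$\tfrac12\tfrac d{d\tau}\langle B,\alpha(D)B\rangle-C|w|\,\|B\|/R .$$

Integrate over $k_\perp$ and over $I$, using $|\alpha|\le R^4$. The result is $\int_I\Pi\ge-C\epsilon(R^4+L/R)=-2C\epsilon L/R$, which is sufficient. ∎

*Proof of Theorem 1.* Choose $\varepsilon$ in (16) so small that Lemma 3 applies for $\epsilon\le2\varepsilon$, with $C\epsilon^{1/50}\le\frac12$. Start from $a_0=\tau_1$, and set $\epsilon_j=X(a_j)/a_j$, $L_j=\epsilon_j^{-1/5}$ and $a_{j+1}=a_j+L_j$.

Since $1+h/2\le(1+h)^{2/3}$ for $0\le h\le1$, Lemma 3 gives by induction $\epsilon_j\le\epsilon_0(a_0/a_j)^{1/3}$. Therefore

$$\sum_j\epsilon_j^{1/50}\frac{L_j}{a_j}\le C\int_{a_0}^\infty\Big(\frac{a_0}\tau\Big)^{1/150}\frac{d\tau}\tau\le C .$$

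A second use of Lemma 3 gives $X(a_j)\le CX(a_0)\le C\tau_0$. It also shows that $X(a_j)$ converges, since it is the product of a positive nonincreasing sequence and a convergent product.

Within the $j$th interval, $X$ changes by a relative amount $O(L_j/a_j)$, which tends to zero. This proves the convergence of $\tau e$, and it proves (7) for $\tau\ge\tau_1$. For $\tau\le\tau_1\le C\tau_0$, (7) follows from (13). ∎

### 2.6. Thermal states

In this section constants may depend on $T$. By (14), thermal data with $|\dot\Phi(\tau_0)|\le1$ are admissible, and their energy is bounded independently of $\tau_0$. Theorem 1 thus provides $r_*(T)$ such that $\chi\ge\frac12$ for $\tau\ge r_*\tau_0$. It remains to control the interval $1\le r\le r_*$, where $r=\tau/\tau_0$.

Define $\mu(r)>0$ by the gap equation with frozen occupation numbers:

$$\mathcal G(\mu)=N\int_{|k_\perp|\le\Lambda}\frac{d^2k_\perp\,dp_0}{(2\pi)^3}\;\frac{n_B\big(\sqrt{p_0^2+k_\perp^2+\chi_0}\big)}{\sqrt{p_0^2+r^2(k_\perp^2+\mu)}} .\tag{20}$$

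The left side increases with $\mu$, with slope at least $1/\lambda$, and vanishes at $\mu=1$. The right side is positive, decreases with $\mu$ and $r$, and tends to zero as $r\to\infty$. So $\mu$ is unique and smooth, and it decreases from $\mu(1)=\chi_0$ to $1$.

We use a relative energy, as in the energy–Casimir method [14]. Take $s(\tau)=\mu(\tau/\tau_0)$ as the reference mass, and put

$$\sigma_s=H/s,\qquad \tilde\Phi=\Phi-\sigma_s\hat e,\qquad \tilde\sigma=\sigma-\sigma_s,\qquad \tilde n=n+\tfrac12-\nu\ge0,\qquad \tilde z=\tilde n+x .$$

Subtracting (20) from (3) gives $w/\lambda=\Phi^2-\sigma_s^2+\int_k\tilde z/\Omega$. Define

$$\tilde e=\tfrac12\big(\dot{\tilde\Phi}^2+s\tilde\Phi^2\big)+\frac{w^2}{4\lambda}+\int_k\Omega\tilde n .$$

The calculation leading to (9) now gives

$$\dot{\tilde e}=-\frac{\dot{\tilde\Phi}^2}\tau-\Big(\ddot\sigma_s+\frac{\dot\sigma_s}\tau\Big)\dot{\tilde\sigma}+\tfrac12\dot s\,\tilde\Phi^2+w\dot\sigma_s\tilde\sigma+\int_k\Big[\Big(\dot\Omega-\frac\Omega\tau\Big)\tilde n-\Big(\frac1\tau+\frac{\dot\Omega}\Omega\Big)\frac{w\tilde z}{2\Omega}-qy\Big].$$

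On $[\tau_0,r_*\tau_0]$, the quantities $\dot s$, $\dot\sigma_s$ and $\dot\Omega/\Omega$ are $O(\tau_0^{-1})$, while $\ddot\sigma_s$ and $\Omega^2q$ are $O(\tau_0^{-2})$. By (4), $|g|^2=\tilde n(\tilde n+2\nu)$. Since $\nu$ is bounded, this gives $\int_k(|\tilde z|+|g|)/\Omega\le C(\tilde e+\sqrt{\tilde e})$. Thus, as long as $\tilde e\le1$,

$$\dot{\tilde e}\le C\tilde e/\tau_0+C\sqrt{\tilde e}/\tau_0^2 .$$

Initially $\tilde\Phi=0$, $w=0$ and $\tilde n=\nu\dot s^2/32\Omega^6$. Hence $\sqrt{\tilde e(\tau_0)}\le C\kappa$, where $\kappa=|\dot\Phi(\tau_0)|+1/\tau_0$. For small $\kappa$, Gronwall's inequality gives

$$|\chi(\tau)-\mu(\tau/\tau_0)|\le2\sqrt{\lambda\tilde e}\le C\kappa\qquad(\tau_0\le\tau\le r_*\tau_0).$$

Since $\mu\ge1$, we obtain $\chi\ge\frac12$ on this interval when $\kappa$ is small enough.

The same estimate holds on any fixed range of $r$. For large $r$, both $\chi$ and $\mu$ are close to $1$, uniformly in $\tau_0$, by (7) and (20). This gives the uniform convergence and completes the proof of Theorem 2. ∎
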